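# Transport in the weakly interacting XX chain at zero temperature: Lifetime of flat magnetization profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two XX ground states with magnetizations $\pm m_0$ are joined, a flat current-carrying region spreads from the junction. We determine how long it survives a finite-range $s^zs^z$ interaction of strength $\lambda$, integrable or not. We derive, with an error bound, a nonlinear kinetic equation for the chain on the scale $1/\lambda$. It shows that the free profile and its local states persist up to times of order $\lambda^{-1}\ln(1/\lambda)$, for every initial state whose excess energy density is at most a power of $\lambda$. The current-carrying state is, however, unstable against the growth of fermion pairs. For $m_0\le 1/4$ and an open set of couplings, we construct initial states of this kind whose plateau breaks into ripples of order one at such a time, long before the golden-rule time $\lambda^{-2}$.

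## I. Introduction

An integrable chain can carry a current with no gradient to drive it. Antal, Rácz, Rákos and Schütz (ARRS) [1] showed how such a state forms in the XX chain. They joined two ground states of opposite magnetization and found a scaling profile with a flat central part. They also gave evidence that the local states are ground states of the Hamiltonian with Lagrange multipliers for the currents.

The free-fermion analysis has since been extended to finite temperature [2] and to general correlations [3]. For the XXZ chain, generalized hydrodynamics [4] predicts profiles that depend discontinuously on the anisotropy [5]. These predictions rely on integrability and assume local equilibrium.

Much less is known for a general interaction of strength $\lambda$. Approximate conservation laws protect the free profile for $t\ll1/\lambda$, and golden-rule kinetics suggests a lifetime of $\lambda^{-2}$ or more [6]. The closest earlier work is that of Fagotti and Bertini [7]. They observed that the non-commuting charges of the XY chain can evolve already at $t\sim1/\lambda$. For homogeneous states they obtained a mean-field description of this regime, under two assumptions on the time-averaged interaction. We know of no proof of that description, and of no theorem on the ARRS profile at $t\gtrsim1/\lambda$ in a non-integrable chain.

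Here we prove an inhomogeneous form of the mean-field description for the XX chain near pure quasi-free states. We then use it to bound the lifetime of the plateau from both sides. The proofs adapt three known ideas: point splitting [8], counting excitations above a mean-field state [9], and the passage from linear to nonlinear instability [10].

Section II defines the model and the initial states. Section III extends the ARRS profile to the interacting chain. Section IV shows that the Lagrange multiplier state is unstable. The longer estimates are in the appendices.

## II. The model and the class of initial states

On the infinite chain let $H=H_0+\lambda V$, with $0\le\lambda\le1$ and

$$H_0=\sum_n h_n,\qquad h_n=-(s^x_ns^x_{n+1}+s^y_ns^y_{n+1}),\qquad V=\sum_n\sum_{r=1}^{r_0}U_r\,s^z_ns^z_{n+r}. \tag{1}$$

The case $r_0=1$ is the XXZ chain. The magnetization $M^z$ is conserved, with current $j_n=s^y_ns^x_{n+1}-s^x_ns^y_{n+1}$.

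Fix $0<m_0\le1/2$ and put $\theta=\pi m_0$, $c=\cos\theta$. The constants $C$ and $c_i$ are positive and depend only on $m_0$, the $U_r$ and the observable considered.

We make a Jordan–Wigner transformation and shift the wave number to $p=k-\pi/2$. This gives fermions $f_n$ with $s^z_n=f_n^\dagger f_n-\frac12$, energy $\sin p$ and velocity $v=\cos p$. All our observables are even in the fermions, so spin states may be treated as even fermionic states.

The XX ground states with magnetization $\pm m_0$ fill the modes with $\sin p<\pm\sin\theta$. We measure the energy of an arbitrary state $\omega$ relative to them:

$$e_n=h_n\mp s^z_n\sin\theta+\frac c\pi+m_0\sin\theta,\qquad \epsilon_L(\omega)=\sup_{|I|=L}\Big[\frac1L\sum_{n\in I}\omega(e_n)\Big]_+ . \tag{2}$$

The upper sign applies for $n\le0$, and $I$ runs over intervals of length $L$. We assume nothing else about $\omega$; it need not be pure, Gaussian or clustering.

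The initial state of [1] has $\epsilon_L\le C/L$. A product of ground states of the interacting half chains, in the fields $\pm\sin\theta$, has $\epsilon_L\le C(\lambda+1/L)$, because replacing it by the XX state inside $I$ cannot lower its energy.

## III. Evolution of the transverse magnetization

### A. Scaling profile

Let $\langle\cdot\rangle_\zeta$ be the Fermi sea that fills the modes with $\sin p<\sin\theta\,\mathrm{sgn}(v-\zeta)$. Its magnetization is the ARRS scaling function, which is odd in $\zeta$ and is given by

$$\Phi(\zeta)=\begin{cases}0,&0<\zeta<c,\\ -m_0+\frac1\pi\arccos\zeta,&c<\zeta<1,\\ -m_0,&\zeta>1.\end{cases} \tag{3}$$

These seas are Lagrange multiplier states. For $|\zeta|>c$ they are ground states for the dispersion $(\sin p+\sin\theta\,\mathrm{sgn}\,\zeta)(1-v/\zeta)$. In the plateau $|\zeta|<c$ they all equal the ground state $\psi$ of $H_0-\tan\theta\sum_nj_n$, which carries the current $j_0=\pi^{-1}\sin\theta$.

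**Theorem 1.** *Let $O$ be a local observable commuting with $M^z$, with translates $O_n$. Let $\omega_t$ be the evolution under $H$ of any state $\omega$. For $t\ge1$, $L=\min(t,1/\lambda)$ and every interval $I$ of length $L$,*

$$\frac1L\sum_{n\in I}\big|\omega_t(O_n)-\langle O\rangle_{n/t}\big|^2\le Ce^{C\lambda t}\big(\epsilon_L(\omega)^{1/3}+L^{-1/35}\big). \tag{4}$$

At $\lambda=0$ this gives the profile of [1] and identifies all its local states. For both initial states described in Sec. II, the same conclusions hold throughout $1\ll t\le c_1\lambda^{-1}\ln(1/\lambda)$. We have not optimized the exponents.

### B. Kinetic equation

Write $\Psi_n=(f_n,f_n^\dagger)^T$. A *symbol* is a Hermitian matrix $G(p)=G^0+\vec S\cdot\vec\sigma$ with $S^z$ even in $p$ and $G^0,S^x,S^y$ odd. If $\|G\|\le1$, it defines a quasi-free state by

$$\langle\Psi^\dagger_{n',b}\Psi_{n,a}\rangle_G=\frac12\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,e^{ip(n-n')}\,(1+G(p))_{ab}.$$

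The state is pure when $G^2=1$. The vector $\vec S$ is Anderson's pseudospin [11] for the pair $(p,-p)$.

Put $(F,G)=\int_0^\pi\frac{dp}{2\pi}\frac12\mathrm{tr}\,FG$. The magnetization is $(\sigma^z,G)$ and the current is $(v\sigma^z,G)$. By Wick's theorem, the mean of $V$ per site is

$$\sum_\alpha u_\alpha(F_\alpha,G)^2, \tag{5}$$

where each $r$ contributes the five pairs

$$(F_\alpha,u_\alpha)=(\sigma^z,U_r),\ (\sigma^z\cos rp,-U_r),\ (\sin rp,-U_r),\ (\sigma^x\sin rp,U_r),\ (\sigma^y\sin rp,U_r).$$

Choose $L\ge1$ with $g=\lambda L\le1$, and set $\xi=n/L$, $\tau=t/L$. The kinetic equation is

$$(\partial_\tau+v\partial_\xi)G=-ig[\Omega,G],\qquad \Omega=2\sum_\alpha u_\alpha(F_\alpha,G)F_\alpha . \tag{6}$$

The eigenvalues of $G$ are constant along characteristics. Iteration along characteristics therefore gives a unique global solution for measurable data with $\|G\|\le1$.

We need two further properties. Let $w=1/\cosh\xi$ and $\|G\|_w=\sup_{\xi_0}\iint w(\xi-\xi_0)\|G\|\,d\xi\,dp$. Since $|w'|\le w$, Gronwall's lemma gives, for any two solutions,

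$$\|G(\tau)-G'(\tau)\|_w\le e^{C|\tau-\tau'|}\|G(\tau')-G'(\tau')\|_w . \tag{7}$$

For $\kappa\le1$, call $G$ *$\kappa$-smooth* if its $(\xi,p)$-derivatives of order $k\le4$ are bounded by $\kappa^{-k}$. Differentiating (6) and using induction on $k$ shows that they then stay below $Ce^{C|\tau|}\kappa^{-k}$. Convolution with an even mollifier of width $C\kappa$ makes any data $\kappa$-smooth and preserves $\|G\|\le1$.

To compare (6) with the chain, take blocks $B_n=\{n,\dots,n+R-1\}$ with $R=2\lceil L^{2/7}\rceil$. Let $\Psi_p=R^{-1/2}\sum_{y\in B_n}e^{-ipy}\Psi_y$ for $p\in\frac{2\pi}R(\mathbb Z+\frac12)$, and define

$$X_n[F]=\frac1R\sum_{0<p<\pi}\Big(\Psi_p^\dagger F(p)\Psi_p-\tfrac12\mathrm{tr}\,F(p)\Big),\qquad N_n=\tfrac12-X_n[G]. \tag{8}$$

Symbols that depend on $\xi$ are evaluated at $n/L$. One has $0\le N_n\le1$. For pure $G$, the operator $N_n$ is the number of Bogoliubov excitations per site. Set

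$$\nu(\tau)=\sup_{\xi_0}\frac1L\sum_nw(n/L-\xi_0)\,\omega_{L\tau}(N_n).$$

**Theorem 2.** *Let $G$ solve (6), with $\|G\|\le1$ and $G(0)$ $\kappa$-smooth. For every state $\omega$, every $O$ as above and every interval $I$ of length $L$,*

$$\nu(\tau)+\frac1L\sum_{n\in I}\big|\omega_{L\tau}(O_n)-\langle O\rangle_{G(n/L,\tau)}\big|^2\le Ce^{C\tau}\big(\nu(0)+\kappa^{-4}L^{-1/7}\big). \tag{9}$$

This is proved in Appendices A and B.

*Proof of Theorem 1.* Let $A=\{p\in(0,\pi):|v|>c\}$. For $0<p<\pi$, the states $\langle\cdot\rangle_{\xi/\tau}$ have the symbol

$$G_*=\mathrm{sgn}(v\tau-\xi)\,\sigma^z\ \text{ on }A,\qquad G_*=-1\ \text{ off }A. \tag{10}$$

Both $G_*$ and its field $\Omega$ are diagonal, so $G_*$ solves (6) for every $g$. Let $G$ be the solution with mollified initial data. By (7), $\|G-G_*\|_w\le Ce^{C\tau}\kappa$.

It remains to bound $\nu(0)$. Consider a block on one side of the origin, and let $d_p$ annihilate the particles and holes of its Fermi sea. Then

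$$\sum_{y\in B_n}e_y=\sum_p|\sin p\mp\sin\theta|\,d_p^\dagger d_p+O(1).$$

At most a fraction $C(\sqrt\eta+1/R)$ of these energies lie below $\eta$. So, for blocks farther than $C\kappa L+R$ from the origin,

$$N_n\le\frac1{\eta R}\Big(C+\sum_{y\in B_n}e_y\Big)+C\big(\sqrt\eta+\kappa+1/R\big).$$

The first bracket is a positive operator for every block, so we may bound $w$ by a step function and apply (2). For the remaining blocks we use $N_n\le1$. Optimizing in $\eta$ gives

$$\nu(0)\le C(\epsilon_L+1/R)^{1/3}+C\kappa .$$

By Wick's theorem, $|\langle O\rangle_G-\langle O\rangle_{G_*}|\le C\int\|G-G_*\|\,dp$. The sum of this bound over $n$ is a Riemann sum of a function of bounded variation. Taking $\kappa=L^{-1/35}$ in (9), and noting $\tau\le1+\lambda t$, gives (4). ∎

## IV. Stability of the Lagrange multiplier state

From now on $m_0<1/2$ and $L=1/\lambda$. We keep $G=-1$ off $A$ and let $G=\vec S\cdot\vec\sigma$ on $A$, with $|\vec S|=1$. For $\phi=S^x+iS^y$, Eq. (6) becomes

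$$(\partial_\tau+v\partial_\xi)\phi=iE\phi-iS^zK\phi, \tag{11}$$

$$(K\phi)_p=4\sum_rU_r\sin rp\int_A\frac{dp'}{2\pi}\sin rp'\,\phi_{p'},\qquad E_p=4\sum_rU_r\int_A\frac{dp'}{2\pi}(1-\cos rp\cos rp')S^z_{p'} .$$

In the state $\psi$ we have $S^z=\varsigma\equiv\mathrm{sgn}\,v$, and we write $E^0$ for the corresponding field. Right-moving pair modes are full and left-moving ones are empty. The same arrangement causes the fast flavor instability of dense neutrino gases [12].

The linearized equation has a solution $e^{iq\xi+z\tau}\varphi_p$ with $\mathrm{Re}\,z>0$ exactly when

$$D(z,q)=\det\Big[\delta_{rr'}+4iU_{r'}\int_A\frac{dp}{2\pi}\,\frac{\varsigma\,\sin rp\,\sin r'p}{z+iqv-iE^0}\Big]=0. \tag{12}$$

Let $\Gamma$ be the supremum of $\mathrm{Re}\,z$ over such roots with real $q$, or zero if there are none. Also put

$$\mu=\frac4\pi\sum_rr^2|U_r|\int_0^\theta\sin^2p\,dp .$$

We say that the plateau is *$\delta$-broken* on an interval at time $t$ if the averages of $|\omega_t(s^z_n)|$ and of $j_0-\omega_t(j_n)$ over that interval both exceed $\delta$.

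**Theorem 3.** *Suppose $\Gamma>0$. There are positive constants $\delta,\epsilon_0,c_2<c$ and $c_3\le1$ such that the following holds for $\lambda^{c_3}\le\epsilon\le\epsilon_0$.*

*(a) There is a state in which the averages of $s^z_n$, $h_n$ and $j_n$ over every interval of length $1/\lambda$ lie within $\epsilon$ of their values in $\psi$, and whose plateau is $\delta$-broken on every interval longer than $C/\lambda$ at some time $t\le C\lambda^{-1}\ln(1/\epsilon)$.*

*(b) Suppose also that $\Gamma c>\mu(1-c)$ and that the roots with $\mathrm{Re}\,z=\Gamma$ are real and simple. Then there is a state with $\epsilon_{1/\lambda}(\omega)\le\epsilon$ whose plateau is $\delta$-broken on $|n|\le c_2t$ at some time $t\le C\lambda^{-1}\ln(1/\epsilon)$.*

The proof is in Appendix C. In case (b), Theorems 1 and 3 match. The time up to which the plateau is guaranteed, for all states of excess energy density at most $\epsilon$, is of order $\lambda^{-1}\ln(1/\epsilon)$. For $\epsilon=\lambda^{c_3}$ this is $\lambda^{-1}\ln(1/\lambda)$.

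We now verify the hypotheses. For $r_0\le2$ one finds $E^0=-4U_1j_0v$. Put $\tilde q=q+4U_1j_0$ and $a_r=4U_r/\pi$. Combining $p$ with $\pi-p$ in (12) gives

$$D=(1+a_1\mathcal I_1)(1+a_2\mathcal I_2)+a_1a_2\mathcal I_0^2,$$

$$\mathcal I_r=\int_0^\theta\frac{\tilde qv\sin^2rp}{z^2+\tilde q^2v^2}\,dp\quad(r=1,2),\qquad \mathcal I_0=\int_0^\theta\frac{z\sin p\sin2p}{z^2+\tilde q^2v^2}\,dp .$$

On the positive $z$ axis, $D\to1$ at infinity. As $z\to0$,

$$D\to\frac{(\tilde q-q^{(1)})(\tilde q-q^{(2)})}{\tilde q^2},\qquad q^{(r)}=-a_r\int_0^\theta\frac{\sin^2rp}{\cos p}\,dp .$$

This limit is negative for nonzero $\tilde q$ between $q^{(1)}$ and $q^{(2)}$, so there is a positive root. Thus, **for every $0<m_0<1/2$, part (a) applies to all $(U_1,U_2)$ off one line through the origin.**

Now let $U_2=0$ and $U_1\ne0$, so that $D=1+a_1\mathcal I_1$. The condition $\mathrm{Im}\,D=0$ forces $z^2$ to be real, and $\partial_zD\ne0$ at a positive root. All unstable roots are therefore real and simple. Choosing $\tilde q=-z\,\mathrm{sgn}(U_1)/\sqrt c$ gives the root

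$$z=|a_1|\int_0^\theta\frac{\sqrt c\,v}{c+v^2}\,\sin^2p\,dp\ \ge\ \frac{\sqrt c}{1+c}\,\mu .$$

Hence $\Gamma c>\mu(1-c)$ whenever $c^{3/2}+c^2>1$, which holds for $c\ge1/\sqrt2$. Since also $\Gamma\le\mu/2$, we get $\Gamma\simeq\frac{2\pi^2}3|U_1|m_0^3$ for small $m_0$.

The hypotheses of (b) are open in the couplings, as shown in Appendix C. Thus, **for $m_0\le1/4$, part (b) applies to the XXZ chain and to all nearby couplings of any fixed range.**

## V. Final remarks

The flat profile of [1] does not require integrability: it forms in every chain (1) at weak coupling. What limits its lifetime is a collective growth of pairs, which acts much sooner than golden-rule collisions.

Theorem 3 uses specially prepared states, so the lifetime is proved sharp for the class defined by (2). We have not proved that the unperturbed state of [1] fails at the same time. We expect that it does, with quantum fluctuations as the seed, but these lie below the error in (9). Part (b) for all $m_0$, and the profile after the breakup, also remain open.

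## Appendix A: Point splitting of the interaction

Let $\gamma^1_n=f_n+f_n^\dagger$ and $\gamma^2_n=-i(f_n-f_n^\dagger)$. For a polynomial $B$ in these operators, let $\|B\|_1\ge\|B\|$ be the sum of the absolute values of its coefficients. For a translation-invariant sum $Y$ of even monomials, let $|Y|$ be that sum per site. An even monomial commutes with every monomial on other sites, so at bounded degree

$$\|[Y,B]\|_1\le C|Y|\,\|B\|_1. \tag{A1}$$

**Lemma.** *One has*

$$V=\sum_{n,\alpha}u_\alpha X_n[F_\alpha]^2+i[H_0,W]+Y+Z,\qquad |W|\le CR^3,\quad|Y|\le C/R. \tag{A2}$$

*Here $Z$ is a combination, with bounded total weight, of sums $\sum_nZ_n\gamma_{n+l_4}$ with $|l_i|\le CR$ and*

$$Z_n=\sum_{|a|,|b|<R}t_{ab}\,\gamma_{n+l_1+a+b}\,\gamma_{n+l_2+a}\,\gamma_{n+l_3+b},\qquad|t_{ab}|\le R^{-2}. \tag{A3}$$

*Every operator of the form (A3), with any offsets and any species indices, has norm at most $12R^{-1/2}$.*

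*Proof.* Define a linear map on Laurent polynomials by

$$\mathcal O(x_1^{n_1}x_2^{n_2}x_3^{n_3}x_4^{n_4})=\sum_n\gamma^1_{n+n_1}\gamma^2_{n+n_2}\gamma^1_{n+n_3}\gamma^2_{n+n_4}.$$

By translation invariance we may impose $x_1x_2x_3x_4=1$. Then $V=\mathcal O(P_0)$ with $P_0=-\frac14\sum_rU_rx_3^rx_4^r$.

Put $y_j=x_1x_{j+1}$ for $j=1,2,3$. Expansion gives $\prod_j(1-y_j)=-x_1\sum_i(x_i-x_i^{-1})$. Since $i[H_0,\gamma_n]=-\frac12(\gamma_{n+1}-\gamma_{n-1})$, it follows that

$$i[H_0,\mathcal O(P)]=\mathcal O\Big(\frac P{2x_1}\prod_j(1-y_j)\Big). \tag{A4}$$

Let $\chi(y)=R^{-2}\sum_{a,b=0}^{R-1}y^{a-b}$. Its coefficients lie in $[0,1/R]$ and sum to one. Also $1-\chi=(1-y)\vartheta(y)$, where the coefficients of $\vartheta$ have absolute sum at most $R$. With $\chi_j=\chi(y_j)$, multiply $P_0$ by

$$1=\prod_j(1-\chi_j)+\sum_j\chi_j-\sum_{i<j}\chi_i\chi_j+\chi_1\chi_2\chi_3 .$$

By (A4), the first term gives $i[H_0,W]$ with $W=\mathcal O\big(2x_1P_0\prod_j\vartheta(y_j)\big)$.

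Each $\chi_j$ moves two of the four operators together. The second term therefore gives the three Wick pairings, with each contraction replaced by an average over $R$ translates, as in the factorized part of the time average in [7]. Up to $O(1/R)$ in $\|\cdot\|_1$, these averages commute and are linear combinations of the $X_n[F_\alpha]$. Their quadratic form is that of (5), which gives the first term of (A2).

The last two terms give $Z$. In the triple product we fix the shift due to $\chi_3$ and average over it. Reordering produces contractions of total weight $O(1/R)$, which go into $Y$.

Finally, odd monomials on disjoint sites anticommute. Each of the fewer than $4R^2$ monomials in (A3) shares a site with at most $18R$ of them. Hence $\|Z_n\|^2\le\|\{Z_n,Z_n^\dagger\}\|\le144/R$. ∎

We may replace $W$, $Y$ and $Z$ by their Hermitian parts.

## Appendix B: Counting excitations

We prove Theorem 2. We may assume that $L$ is large, since otherwise (9) is trivial.

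**Block estimates.** Let $\ell_1,\ell_2\in[-1,1]$ be the eigenvalues of $G(p)$. Let $d_{p,i}$ be the corresponding eigenmode of $\Psi_p$ if $\ell_i<0$, and its adjoint otherwise. Then

$$N_n=\frac1R\sum_{0<p<\pi}N_{n,p},\qquad N_{n,p}=\sum_{i=1,2}\Big(\frac{1-|\ell_i|}2+|\ell_i|\,d_{p,i}^\dagger d_{p,i}\Big).$$

So $2N_{n,p}$ dominates both $\sum_id_{p,i}^\dagger d_{p,i}$ and $\sum_i(1-|\ell_i|)$. We claim that, for any bounded symbol $F$,

$$\Big(X_n[F]-\frac1{2R}\sum_{0<p<\pi}\mathrm{tr}\,FG\Big)^2\le C\,(N_n+1/R). \tag{B1}$$

Write the bracket as $R^{-1}\sum_px_p$. Let $P_p\le2N_{n,p}$ project onto the complement of the vacuum of $d_{p,1},d_{p,2}$. The vacuum mean $\bar x_p$ is bounded by $C\sum_i(1-|\ell_i|)$, and

$$x_p=\bar x_p(1-P_p)+x_pP_p+P_px_p(1-P_p).$$

The Cauchy–Schwarz inequality over $p$ handles the first two terms and the adjoint of the third. Operators with different $p$ commute, so the average of the third term commutes with its adjoint up to $O(1/R)$. This proves (B1).

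**Slowly varying bilinears.** Fix $\xi_0$, write $w$ for $w(\xi-\xi_0)$, and set $\Lambda=Ce^{C\tau}\kappa^{-4}$. The sign $\simeq$ means equality up to an operator of norm at most $C\Lambda L^{-1/7}$.

Let $F(\xi,p)$ be a symbol whose derivatives up to order four are bounded by $\Lambda w$. Define

$$Q[F]=\frac1{2L}\sum_{n,n'}\Psi_n^\dagger\,\hat F\Big(\frac{n+n'}{2L},n-n'\Big)\Psi_{n'},\qquad \hat F(\xi,l)=\int_{-\pi}^\pi\frac{dp}{2\pi}e^{ipl}F(\xi,p).$$

We have $|\partial_\xi^k\hat F|\le C\Lambda w\,(1+|l|)^{k-4}$, and so $\|Q[F]\|_1\le C\Lambda$. The commutator of two bilinears is the bilinear of the matrix commutator. This gives

$$iL[H_0,Q[F]]\simeq Q[v\partial_\xi F],\qquad Q[F]\simeq\frac1L\sum_nX_n[F]\simeq\frac RL\sum_{n\in R\mathbb Z}X_n[F], \tag{B2}$$

$$\sum_n\Big\|\,i[X_n[F_\alpha],Q[F]]-\frac1LX_n\big[i[F_\alpha,F]\big]\Big\|\le C\Lambda L^{-1/7}. \tag{B3}$$

In the first relation the error is a Taylor remainder, of $\|\cdot\|_1$-norm at most $C\Lambda/L$. The other relations have two errors. Freezing $\xi$ in a block costs $C\Lambda R/L$. Terms that cross or wrap around the ends of a block cost $C\Lambda/R$, because $\sum_l|l||\hat F|\le C\Lambda w$.

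Next consider $[Z,Q[F]]$. Commutation with $Q[F]$ replaces one factor $\gamma_y$ at a time by a sum of operators $\gamma_{y+l}$. Their coefficients are bounded by $C\Lambda L^{-1}w\big((y+l/2)/L\big)(1+|l|)^{-4}$. For fixed $l$ the result again has the form (A3). The Lemma and (A1) therefore give

$$[Y+Z,Q[F]]\simeq0. \tag{B4}$$

**Gronwall estimate.** Set $\mathcal N=\frac1{2L}\sum_nw(n/L)-Q[wG]$. By (B2), $\mathcal N\simeq\frac1L\sum_nwN_n$. Its expectation evolves as

$$\frac d{d\tau}\omega_{L\tau}(\mathcal N)=\omega_{L\tau}\big(\mathcal D+ig[V,\mathcal N]\big),\qquad \mathcal D=\partial_\tau\mathcal N+iL[H_0,\mathcal N].$$

By (6) and (B2),

$$\mathcal D\simeq-Q[w'vG]+gQ\big[iw[\Omega,G]\big].$$

Since $\sum_{0<p<\pi}v=0$, we have $X_n[vG]=-R^{-1}\sum_pvN_{n,p}$. The first term of $\mathcal D$ is thus bounded by $\frac1L\sum_nwN_n$, up to a negligible error.

Insert (A2) into $ig[V,\mathcal N]$. By (B2) and (B3), the first term of (A2) combines with the second term of $\mathcal D$ to give

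$$-\frac gL\sum_{n,\alpha}w\,u_\alpha\Big\{X_n[F_\alpha]-(F_\alpha,G),\ X_n\big[i[F_\alpha,G]\big]\Big\}.$$

Both factors are centered as in (B1). The second is centered exactly, because $\mathrm{tr}([F_\alpha,G]G)=0$. The first is centered up to a Riemann-sum error $O(\Lambda/R)$. The expression is therefore at most $\frac CL\sum_nwN_n+C\Lambda/R$.

The terms $Y$ and $Z$ are negligible by (B4). For $W$, put $\mathcal M=i[W,\mathcal N]$. The Jacobi identity gives

$$\lambda\frac d{d\tau}\omega_{L\tau}(\mathcal M)=\omega_{L\tau}\Big(ig\big[i[H_0,W],\mathcal N\big]+i\lambda[W,\mathcal D]+i\lambda g[V,\mathcal M]\Big).$$

By (A1), the last two terms and $\lambda\mathcal M$ itself have norm at most $C\Lambda R^3/L\le C\Lambda L^{-1/7}$. Collecting all terms,

$$\frac d{d\tau}\omega_{L\tau}(\mathcal N-\lambda\mathcal M)\le C\,\omega_{L\tau}(\mathcal N-\lambda\mathcal M)+C\Lambda L^{-1/7}.$$

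Gronwall's lemma gives the bound on $\nu(\tau)$, uniformly in $\xi_0$.

**Local observables.** In the block $B_n$, write each Majorana operator as $d_y+d_y^\dagger$, with $d_y$ linear in the $d_{p,i}$. This change of basis is bounded, so $\sum_yd_y^\dagger d_y\le CRN_n$.

Normal-order a translate of $O$ supported in $B_n$. Every non-constant term begins with some $d_y^\dagger$ or ends with some $d_y$. By Cauchy–Schwarz, the squared deviation of its mean from the vacuum value is at most $C\sum_y\omega_{L\tau}(d_y^\dagger d_y)$, with $y$ running over its support.

The vacuum has the symbol $\mathrm{sgn}\,G$ at the block momenta. By Wick's theorem, the vacuum value differs from $\langle O\rangle_G$ by at most $C\big(\omega_{L\tau}(N_n)+\Lambda/R+\Lambda R/L\big)$. Averaging over the blocks that contain the support, and then over $I$, completes the proof of (9). ∎

## Appendix C: Growth of perturbations

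We prove Theorem 3.

**Linear bounds.** Let $T(s)$ be the evolution of (11) linearized about $\psi$, and let $\|\phi\|_\eta=\sup_{\xi,p}e^{-\eta|\xi|}|\phi|$. Suppose $0\le\eta<\beta$, and that $D\ne0$ for $\mathrm{Re}\,z\ge\beta$, $|\mathrm{Im}\,q|\le\eta$. We claim that

$$\|T(s)\phi\|_\eta\le Ce^{\beta s}\|\phi\|_\eta. \tag{C1}$$

Integration along characteristics shows that the moments $b_r=\int_A\frac{dp}{2\pi}\sin rp\,\phi_p$ obey $b=b^{\rm free}+k*b$, with convolution in $(\xi,s)$. The matrix kernel $k$ is supported in $|\xi|\le s$ and is bounded by $C/s$. Its Fourier–Laplace transform satisfies $\det(1-\hat k)=D$.

Thus $k$ has entries in the convolution algebra $L^1(\mathbb R\times\mathbb R_+,e^{\eta|\xi|-\beta s})$. The characters of this algebra are the transforms at the stated $(z,q)$. By Gelfand's theorem [13], an element of a commutative Banach algebra with unit is invertible if no character vanishes on it. So $\det(1-k)$, and hence $1-k$, is invertible after adjoining a unit. This bounds $b$, and one more integration along characteristics gives (C1).

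By the Riemann–Lebesgue lemma, the roots with $\mathrm{Re}\,z\ge\Gamma/2$ and $|\mathrm{Im}\,q|\le\Gamma/4$ form a compact set. In particular $\Gamma$ is attained. The substitution $p\to\pi-p$ gives $D(\bar z,q)=\overline{D(z,q)}$ for real $q$. A simple real root therefore stays simple and real when real $q$ or the couplings vary. With compactness and Rouché's theorem, this shows that the hypotheses of (b) are open.

Under those hypotheses, the roots near each maximizer form an analytic curve $z(q)$ that is real and at most $\Gamma$ for real $q$. Hence, for small $\eta>0$, (C1) holds with

$$\beta=\Gamma+C_0\eta^2. \tag{C2}$$

**Nonlinear remainder.** While $|\phi|\le1/2$, we have $S^z=\varsigma\sqrt{1-|\phi|^2}$. The nonlinear part of (11) is then local in $\xi$ and cubic, with Lipschitz constant $C\sup|\phi|^2$.

Suppose $\|T(s)\phi_0\|_0\le\delta_0e^{-\beta(s_*-s)}$ on $[0,s_*]$, with $\beta\ge\Gamma/2$ and $\delta_0$ small. Use Duhamel's formula, (C1) at the rate $5\Gamma/4$, and continuity in $s$. They give

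$$\|\phi(s)-T(s)\phi_0\|_0\le C\delta_0^3e^{-3\beta(s_*-s)}. \tag{C3}$$

**Ripples.** Take a root $(z_1,q_1)$ with $\mathrm{Re}\,z_1=\Gamma$. By Hurwitz's theorem there are roots $(z_2,q_2)\to(z_1,q_1)$ with real $q_2\ne q_1$. Along a subsequence, their normalized eigenfunctions $\varphi_2$ converge to an eigenfunction $\varphi_1$.

We can therefore fix one such root with $\int_A|v|\varphi_1\bar\varphi_2\ne0$ and with $\beta_1=\mathrm{Re}\,z_2$ as close to $\Gamma$ as we wish. Since $K$ is self-adjoint, the eigenvalue equations give

$$(z_i+\bar z_j)\int_A\varsigma\,\varphi_i\bar\varphi_j=-i(q_i-q_j)\int_A|v|\,\varphi_i\bar\varphi_j .$$

So $\int_A\varsigma\varphi_i\bar\varphi_j$ vanishes for $i=j$ and is nonzero for $i\ne j$.

Choose $\phi_0$ so that

$$T(s)\phi_0=\delta_0\sum_{i=1,2}e^{iq_i\xi+z_i(s-s_*)}\varphi_i .$$

Then $|\phi_0|\le Ce^{-\beta_1s_*}\sin p$. At $s=s_*$, (C3) gives

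$$m=-\frac12\int_A\frac{dp}{2\pi}\varsigma|\phi|^2+O(\delta_0^4)=\mathcal A\,\delta_0^2\cos\big((q_1-q_2)\xi+\text{const}\big)+O(\delta_0^4),$$

$$j_0-j\ge\frac12\int_A\frac{dp}{2\pi}|v||\phi|^2,$$

with $\mathcal A>0$. Fix $\delta_0$ small. The averages of $|m|$ and $j_0-j$ over any interval longer than one period then exceed some $2\delta>0$, independent of $s_*$. This is the kinetic solution needed for (a).

**The junction.** For (b), take a small $\rho>0$ and set $\tau_0=(\rho+1-c)s_*/c$. At time $\tau_0$, perturb $G_*$ by $\tilde\phi_0=\phi_0\mathbf 1_{|\xi|\le\rho s_*}$.

At time $\tau_0+s$ the perturbation is supported in $|\xi|\le\rho s_*+s$. For $s\le s_*$ this lies inside the plateau $|\xi|\le c(\tau_0+s)$. The perturbation $\tilde\phi$ therefore evolves exactly as it would on the homogeneous background $\psi$. We compare it with the solution $\phi$ constructed above.

Initially $\|\phi_0-\tilde\phi_0\|_\eta\le Ce^{-(\beta_1+\eta\rho)s_*}$. Take $\beta>\Gamma$ and $s_1=\beta_1s_*/\beta-C$. By (C1) and (C3), both solutions are bounded by a small multiple of $e^{-\beta(s_1-s)}$ for $s\le s_1$. The Lipschitz constant of the nonlinear term then has a bounded time integral. By Gronwall's lemma, the difference grows in $\|\cdot\|_\eta$ at most at the rate (C2).

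From $s_1$ to $s_*$ we use the Lipschitz bound for (6) in the same norm, which costs a factor $e^{C_1(s_*-s_1)}$. At $s_*$, on $|\xi|\le\rho s_*/2$, the two pseudospin fields thus differ by at most

$$C\exp\Big\{\Big[\Gamma-\beta_1+C_1\Big(1-\frac{\beta_1}\beta\Big)+C_0\eta^2-\frac{\eta\rho}2\Big]s_*\Big\}.$$

Choose a small $\eta\le\rho/(4C_0)$, and then $\beta_1$ and $\beta$ close to $\Gamma$. The exponent is negative, so for large $s_*$ the ripples are present on this whole interval. Its length is a fixed fraction of the width of the plateau.

Now evolve backward from $\tau_0$ to $0$. Since $|\sin rp|\le r\sin p$, we have $|K\phi|\le\mu\sin p\,\sup(|\phi|/\sin p)$. The field $E$ changes only the phase of $\phi$. By (11),

$$\sup\frac{|\phi|}{\sin p}\le Ce^{\mu\tau_0-\beta_1s_*}\qquad\text{on }[0,\tau_0].$$

Because $\Gamma c>\mu(1-c)$, this is exponentially small in $s_*$ when $\rho$ and $\Gamma-\beta_1$ are small. In particular $S^z$ keeps its sign along characteristics. At $\tau=0$ the solution is therefore uniformly and exponentially close to $G_*(0)$.

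**Return to the chain.** In both cases, choose $s_*=C\ln(1/\epsilon)$ so that the initial deviation is at most $\epsilon^2$. Put $\tau_0=0$ in case (a). The final time is $\tau_*=\tau_0+s_*\le C\ln(1/\epsilon)$.

At $\tau_0$ the pure solution $G$ is explicit and piecewise smooth. Mollify it there on the scale $\kappa$, and solve (6) in both time directions to obtain $G^\kappa$. By (7), $\|G^\kappa-G\|_w\le Ce^{C\tau_*}\kappa$ on $[0,\tau_*]$.

Let $\omega$ be the product, over the blocks $B_n$ with $n\in R\mathbb Z$, of the quasi-free states with symbols $G^\kappa(n/L,p,0)$. In these blocks

$$\omega(N_{n,p})=1-\tfrac12\mathrm{tr}\,(G^\kappa)^2\le C\|G^\kappa-G\| .$$

By (B2), $\nu(0)\le Ce^{C\tau_*}(\kappa+\kappa^{-4}L^{-1/7})$.

Take $\kappa$ to be a large power of $\epsilon$, and then $c_3$ small. For $\lambda^{c_3}\le\epsilon\le\epsilon_0$, the right side of (9) is below $\epsilon^4$ on $[0,\tau_*]$. At $\tau=0$, Theorem 2 shows that $\omega$ meets the initial condition of (a) or (b). At $\tau=\tau_*$ it shows that the plateau is $\delta$-broken. ∎
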